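# Sound, Weak-Link and Tunneling Modes of Correlated Lattice Bosons in a Wide Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-lying spectrum of the linearized time-dependent Gutzwiller equations for the Bose-Hubbard model in a trap $L$ sites wide. The result is proved as $L\to\infty$ in every dimension, at every value of $t/U$ and for generic trap shapes, without truncating the Fock space. Each nonzero frequency belongs to one of three families. Sound modes scale as $L^{-1}$ and solve a wave equation on a single superfluid shell. Tunneling modes between shells are exponentially slow, and we find their exact exponents. When the local chemical potential passes through the tip of a Mott lobe, the two sides decouple at leading order although the sound velocity stays finite. A third family then appears, which scales as $L^{-5/4}$ with a prefactor that we determine. We also bound the dipole frequency and obtain the response to a sudden change of the trap.

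---

Bosons held by a trap in a deep optical lattice form Mott insulating (MI) plateaus separated by superfluid (SF) shells [1]. This structure has been imaged [2], and its collective modes are a natural probe of its correlations. Kovrizhin, Pai and Sinha [3] studied these modes with the linearized time-dependent Gutzwiller equations. They obtained a finite sound velocity at the tip of a Mott lobe and computed the lowest frequencies of one-dimensional harmonic traps numerically. They identified the trapped spectrum analytically in the Gross-Pitaevskii and atomic limits. In the correlated regime between these limits they observed avoided crossings and beats.

Later work has covered parts of that regime. Krutitsky and Navez [4] showed that the homogeneous Gutzwiller sound velocity obeys the hydrodynamic relation, and Snoek [5] simulated trapped modes across the Mott transition. For $t\ll U$, two-state approximations give a wave equation of Stringari's type [6] on each shell [7] and an estimate of the Josephson coupling between shells [8]. These treatments assume a local density profile and a continuum limit. On the rigorous side, Gallo and Pelinovsky [9] proved convergence of eigenvalues for the one-dimensional Gross-Pitaevskii equation linearized about the Thomas-Fermi profile. Gutzwiller theory has been derived from the many-body problem at large coordination number [10], and its homogeneous ground state was recently shown to be unique [11].

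Here we find the asymptotics of every fixed Gutzwiller frequency in a wide trap, at arbitrary coupling. The difficulty lies at the interfaces. There the local gap closes and the local density profile fails, so particle, hole or amplitude modes could enter the bottom of the spectrum. We prove that they do not, and we determine how the shells couple across each kind of interface. All statements concern the Gutzwiller equations, as in Ref. [3].

We set $\hbar$ and the lattice spacing to one and take a periodic cubic lattice of $L^d$ sites, with $z=2d$. Let $\varepsilon=1/L$, so that $x_i=\varepsilon i$ lies in the unit torus. The Hamiltonian is

$$
\hat H=-t\sum_{i,\delta}a_i^\dagger a_{i+\delta}+\sum_i\Big[\frac U2\hat n_i(\hat n_i-1)-\mu_i\hat n_i\Big]. \tag{1}
$$

Here $t,U>0$ and $\mu_i=\mu(x_i)$, where $\mu(x)=\mu_0-V(x)$ is a fixed continuous function. A harmonic trap is $V=V_0|x|^2/2$ on $[-\frac12,\frac12]^d$, with the cloud inside the box. Its frequency is proportional to $\varepsilon$.

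For a product state $\bigotimes_i f_i$ put $\phi_i=\langle f_i,af_i\rangle$ and $h_i=t\sum_\delta\phi_{i+\delta}$. Up to local phases, the Gutzwiller equations are

$$
i\partial_\tau f_i=H(\mu_i,h_i)f_i,\qquad H(\mu,h)=\frac U2\hat n(\hat n-1)-\mu\hat n-ha^\dagger-h^*a. \tag{2}
$$

We linearize them about the product state of lowest energy. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of $\varepsilon$, of the site and of the cutoff $\eta$ used below. We write $A\asymp B$ if also $B\lesssim A$.

We begin with the homogeneous problem. For $h>0$ let $f$ be the positive normalized ground state of $H(\mu,h)$. Denote its energy by $E$, its order parameter by $\phi$ and its density by $\bar n$. Let $P$ project onto $f^\perp$ and let $K=H-E$ on $f^\perp$. Put $A^\pm=P(a^\dagger\pm a)f$ and $g=P\hat nf$. The commutator $[H,\hat n]$ and first-order perturbation theory give

$$
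Kg=hA^-,\quad \langle A^-,g\rangle=\phi,\quad \chi\equiv\partial_h\phi=\langle A^+,K^{-1}A^+\rangle,\quad \partial_\mu\phi=\langle A^+,K^{-1}g\rangle. \tag{3}
$$

We need the fact that $h/\phi$ increases strictly with $h$. It was proved in Ref. [11] through a correlation inequality. We give a short direct proof, which also yields the behavior at small $h$.

Let $\alpha_n=\sqrt n f_{n-1}/f_n$ and $\beta_n=\sqrt{n+1}f_{n+1}/f_n$, so that $\alpha_{n+1}=(n+1)/\beta_n$. By the eigenvalue equation, the increments $d_n=\alpha_n-\alpha_{n-1}+\beta_n-\beta_{n-1}$ satisfy $d_{n+1}-d_n=U/h$. Suppose that $k$ is the first index with $\beta_k\ge\beta_{k-1}$. Then $d_k\ge1/\beta_{k-1}$. If $n\ge k$ and $\beta_{k-1}\le\dots\le\beta_n$, then $\alpha_{n+1}-\alpha_n\le1/\beta_n\le d_k$, and therefore $\beta_{n+1}-\beta_n\ge(n+1-k)U/h$. By induction $\beta_n$ grows at least quadratically, and $f$ is not normalizable. Hence $\beta_n$ decreases strictly and $\alpha_n$ increases strictly.

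For a vector with components $f_ny_n$, the quadratic form of $H-E$ is $\sum_nh\sqrt{n+1}f_nf_{n+1}(y_{n+1}-y_n)^2$. One summation therefore inverts $K$. Since $\phi/h=\langle A^-,K^{-1}A^-\rangle$, we obtain

$$
\frac\phi h-\chi=4\sum_n\frac{\big[\sum_{m>n}f_m^2(\alpha_m-\phi)\big]\big[\sum_{m>n}f_m^2(\phi-\beta_m)\big]}{h\sqrt{n+1}\,f_nf_{n+1}}. \tag{4}
$$

Both $\alpha$ and $\beta$ have mean $\phi$ under the weights $f_m^2$. Every bracket is thus positive, which proves the monotonicity.

Now let $h\to0$ with $\mu\ne0,U,2U,\dots$. Let $n_0=\max(0,\lceil\mu/U\rceil)$ be the atomic filling and put $e=Un_0-\mu$. Perturbation theory gives

$$
\lim\frac{\phi}{h}\ge\frac{n_0+1}{e}>\frac{n_0+2}{2e+U}=\lim\frac{\beta_{n_0+1}}{h}.
$$

In the term $n=n_0$ of Eq. (4), the brackets are therefore of exact order $h$ and $h^3$, and the denominator is of order $h^2$. Hence $\phi/h-\chi\gtrsim h^2$.

For large $h$, a coherent trial state and the bound $\phi^2\le\bar n$ give $-E\asymp h^{4/3}$. Concavity of $E$ then gives $\phi\asymp h^{1/3}$. Taking $\phi$ as the independent variable, we conclude that $W(\mu,\phi)=h/\phi-zt$ increases strictly to infinity, starting from

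$$
r(\mu)=\frac{(Un_0-\mu)(\mu+U-Un_0)}{\mu+U}-zt. \tag{5}
$$

For $n_0=0$ this means $r=-\mu-zt$. At $\mu=0,U,2U,\dots$ the order parameter has a positive limit as $h\to0$, and below that limit we set $W=-zt$. At all other $\mu$, the function $W$ is analytic in $(\mu,\phi^2)$ near $\phi=0$, with $\partial W/\partial\phi^2>0$.

The homogeneous order parameter $\bar\phi(\mu)$ is the root of $W=0$ where $r<0$, and it vanishes where $r\ge0$. Define

$$
\Gamma=\phi\,\partial_\phi W=\frac1\chi-\frac h\phi>0,\qquad b=-\partial_\mu W,\qquad \kappa_0=2\langle g,K^{-1}g\rangle-2\chi b^2\phi^2. \tag{6}
$$

Equation (3) gives $\langle A^+,K^{-1}g\rangle=\chi b\phi$, so $\kappa_0\ge0$ by the Cauchy-Schwarz inequality. Perturbation theory gives $d\bar n=\kappa_0\,d\mu+2b\phi\,d\phi$. Along $W=0$ we have $d\phi/d\mu=b\phi/\Gamma$, so the compressibility of the SF is

$$
\kappa=\kappa_0+2b^2\bar\phi^2/\Gamma>0. \tag{7}
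$$

The function $r$ is strictly concave between consecutive nonnegative multiples of $U$. A zero $\mu_c$ of $r$ thus has order $p=1$, except at a lobe tip, $U/zt=(\sqrt{n_0}+\sqrt{n_0+1})^2$, where $p=2$. Put $s=\pm(\mu-\mu_c)$, with the sign chosen so that $s>0$ is superfluid. Since $\langle g,K^{-1}g\rangle=h^2\langle A^-,K^{-3}A^-\rangle\asymp\phi^2$, in the SF near $\mu_c$ we have

$$
\bar\phi^2\asymp|s|^p,\qquad\kappa\asymp|s|^{2p-2}. \tag{8}
$$

At a tip both signs of $s$ are superfluid, and $W=-c_1s^2+c_2\phi^2+\dots$ with $c_1=[U\sqrt{n_0(n_0+1)}]^{-1}$ and $c_2>0$. The sound velocity $(2t\bar\phi^2/\kappa)^{1/2}$ of Ref. [4] stays finite there, in agreement with Ref. [3].

We now turn to the trap. We assume that the SF region $\Omega=\{x:r(\mu(x))<0\}$ is nonempty. We also assume that $\mu(x)$ is $C^2$, with $\nabla\mu\neq0$, near every point where $r(\mu(x))=0$. For a harmonic trap this excludes only the discrete values of $\mu_0$ that put the center exactly on a phase boundary.

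The set $\Omega$ then has a finite number $J$ of components, which we call shells. They are bounded by ordinary interfaces ($p=1$) and possibly by a tip interface $\mathcal T$ ($p=2$). Let $J_0$ be the number of components of the closure $\overline\Omega$. Without a tip interface, $J_0=J$.

Three sets of numbers describe the spectrum. The first, $\lambda_1\le\lambda_2\le\dots$, are the min-max values of

$$
\frac{2t\int_\Omega\bar\phi^2|\nabla\theta|^2}{\int_\Omega\kappa\,\theta^2} \tag{9}
$$

over all $\theta$ for which both integrals are finite. They are the eigenvalues of $-\nabla\cdot(2t\bar\phi^2\nabla\theta)=\lambda\kappa\theta$ on the separate shells, with no matching condition between shells.

The second, $\Lambda_1\le\dots\le\Lambda_J$, are the min-max values of

$$
\frac{2\int_{\mathcal T}\gamma\,[\theta]^2\,dS}{\int_\Omega\kappa\,\theta^2},\qquad \gamma=\frac{t^{5/4}c_1^{3/4}|\nabla\mu|^{3/2}}{c_2I}, \tag{10}
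$$

over functions that are constant on each shell. Here $[\theta]$ is the jump across $\mathcal T$. The pure number $I=\int_{-\infty}^{\infty}\Psi^{-2}dy$ is defined through the solution of

$$
\Psi''=\Psi(\Psi^2-y^2),\qquad\Psi\asymp1+|y|, \tag{11}
$$

whose existence and uniqueness are shown below.

For the third set, let $r_+=\max(r,0)$, and let $\ell(x)$ be the distance from $x$ to $\overline\Omega$ measured with the length element

$$
\max\Big\{q\cdot dx:\ 2t\sum_{k=1}^d(\cosh q_k-1)\le r_+(\mu(x))\Big\}. \tag{12}
$$

For $2\le j\le J_0$, let $S_j>0$ be the supremum of those $S$ for which $\{\ell<S/2\}$ has at least $j$ components.

Our main result is as follows. *For small $\varepsilon$ the Gutzwiller ground state is unique up to phases, and its frequencies are real, $0=\omega_1<\omega_2\le\dots$. For each fixed $j$, as $\varepsilon\to0$,*

$$
\varepsilon\ln\omega_j\to-S_j/2\qquad(2\le j\le J_0), \tag{13}
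$$

$$
\varepsilon^{-5/4}\omega_j\to\sqrt{\Lambda_j}>0\qquad(J_0<j\le J), \tag{14}
$$

$$
\varepsilon^{-1}\omega_j\to\sqrt{\lambda_j}>0\qquad(j>J). \tag{15}
$$

The proof first reduces the problem to one phase per site. It then controls the ground state near the interfaces and treats the three families in turn.

A product state of lowest energy exists because $U>0$. Replacing all Fock amplitudes by their moduli does not raise the energy, and at a minimum each $f_i$ is a ground state of $H(\mu_i,h_i)$. Hence either $\phi\equiv0$ or, after a global gauge rotation, all $\phi_i>0$ and

$$
M\phi=0,\qquad M=-t\Delta+W_i,\qquad W_i=W(\mu_i,\phi_i). \tag{16}
$$

Here $\Delta$ is the lattice Laplacian. The first alternative is excluded for small $\varepsilon$. Indeed, $E(\mu,zt\phi)+zt\phi^2$ decreases strictly on $0<\phi<\bar\phi$. The product of the local homogeneous ground states therefore gains an energy of order $L^d$ over any state with $\phi\equiv0$.

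Equation (16) has a comparison principle. Call $\psi\ge0$ a subsolution if $-t\Delta\psi+W(\mu_i,\psi)\psi\le0$ wherever $\psi>0$. Then $\psi\le\phi$. Otherwise, at a maximum of $\psi/\phi>1$ we would have $\Delta\psi/\psi\le\Delta\phi/\phi$. This gives $W(\mu_i,\psi_i)\le W_i$, contrary to strict monotonicity. In the same way, positive supersolutions lie above $\phi$. In particular the positive solution is unique.

To linearize, replace $f_i$ by $f_i+u_i+iv_i$, with $u_i$ and $v_i$ real and orthogonal to $f_i$. Then $\delta\phi_i=\langle A_i^+,u_i\rangle+i\langle A_i^-,v_i\rangle$, and Eq. (2) becomes

$$
\dot u=\mathcal L_-v,\quad\dot v=-\mathcal L_+u,\qquad(\mathcal L_\pm u)_i=K_iu_i-tA_i^\pm\sum_\delta\langle A^\pm_{i+\delta},u_{i+\delta}\rangle. \tag{17}
$$

Write $v_i=\theta_ig_i+w_i$ with $\langle A_i^-,w_i\rangle=0$, so that $\theta_i$ is the local phase of the order parameter. Equation (3) gives

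$$
\langle v,\mathcal L_-v\rangle=\mathcal E(\theta)+\sum_i\langle w_i,K_iw_i\rangle,\qquad
\mathcal E(\theta)=t\sum_{\langle ii'\rangle}\phi_i\phi_{i'}(\theta_i-\theta_{i'})^2=\langle\phi\theta,M\phi\theta\rangle. \tag{18}
$$

In particular $M\ge0$. Similarly, put $X_i=\langle A_i^+,u_i\rangle$ and $u_i=X_iK_i^{-1}A_i^+/\chi_i+u_i'$. Then $\langle A_i^+,u_i'\rangle=0$ and

$$
\langle u,\mathcal L_+u\rangle=\langle X,(M+\Gamma)X\rangle+\sum_i\langle u_i',K_iu_i'\rangle. \tag{19}
$$

Thus $\mathcal L_+>0$, while $\mathcal L_-\ge0$ has the global phase as its only zero mode. Both operators have compact resolvent. The squared frequencies are therefore the min-max values of $\langle v,\mathcal L_-v\rangle/\langle v,\mathcal L_+^{-1}v\rangle$, and only the first vanishes.

Maximizing $2\langle\theta g,u\rangle-\langle u,\mathcal L_+u\rangle$ over $X$ and $u'$ gives the denominator for pure phase fluctuations:

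$$
\mathcal D(\theta)\equiv\langle\theta g,\mathcal L_+^{-1}\theta g\rangle=\frac12\sum_i\kappa_{0,i}\theta_i^2+\langle b\phi\theta,(M+\Gamma)^{-1}b\phi\theta\rangle. \tag{20}
$$

We denote the min-max values of $\mathcal E/\mathcal D$ by $\nu_j$.

Next we estimate the ground state. Any fixed smooth $\psi(x)>\bar\phi(\mu(x))$ is a supersolution for small $\varepsilon$, because $\Delta\psi=O(\varepsilon^2)$. For a lower bound take a cube with center $x^0$ and half-side $\rho$. The function $\psi=c\prod_k\cos[\pi(x_k-x_k^0)/2\rho]$, extended by zero, is a subsolution if $W(\mu(x),c)\le-td\pi^2\varepsilon^2/4\rho^2$ throughout the cube. Small fixed cubes, with $c$ slightly below $\bar\phi$, then give

$$
\max_i|\phi_i-\bar\phi(\mu_i)|\to0. \tag{21}
$$

Consequently $(\mu_i,h_i)$ stays near a compact part of the curve $(\mu,zt\bar\phi(\mu))$, on which the ground state of $H$ is nondegenerate. Uniformly in $i$ we therefore have

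$$
K_i\gtrsim1,\quad\chi_i\asymp1,\quad|b_i|\lesssim1,\quad\Gamma_i\asymp\langle g_i,K_i^{-1}g_i\rangle\asymp\phi_i^2,\quad W_i-r_+(\mu_i)\to0.
$$

Near an interface define $\sigma=\varepsilon^{2/(p+2)}$, so that $\varepsilon^2/\sigma^2=\sigma^p$. We claim that in a fixed strip around the interface

$$
\phi_i^2\asymp(\sigma+|s_i|)^p, \tag{22}
$$

where for $p=1$ the lower bound is restricted to $s_i\ge-3\sigma$. In the strip $W-r\asymp\phi^2$ and $|r|\asymp|s|^p$.

For the upper bound take $\psi=B(\sigma^2+s^2)^{p/4}$, with $B$ so large that $\psi\ge\phi$ near the edges of the strip. At a maximum of $\phi/\psi>1$ we would have $W_i\le t\Delta\psi/\psi\le C\sigma^p$, with $C$ independent of $B$. But at that site $W_i\ge-C|s_i|^p+cB^2(\sigma^2+s_i^2)^{p/2}$. For large $B$ these are incompatible.

For the lower bound, use the cube subsolution with $\rho$ a small multiple of $|s_i|$ and squared amplitude a small multiple of $|s_i|^p$. This works at all SF sites with $|s_i|\ge A\sigma$, where $A\ge3$ is a large constant.

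In the remaining layer $-2A\sigma<s<A\sigma$, the upper bound gives $-t\Delta\phi+C\sigma^p\phi\ge0$. Since $\nabla s\ne0$, the function $\psi=c\sigma^{p/2}(e^{Bs/\sigma}-e^{-2AB})$ obeys the opposite inequality for large $B$. For small $c$ it lies below $\phi$ at the sites adjacent to the layer. The maximum principle gives $\phi\ge\psi\gtrsim\sigma^{p/2}$ for $|s|\le A\sigma$, which completes the proof of Eq. (22).

We can now eliminate $w$. Let $m_i=(\sigma+|s_i|)^p$ in the strips and $m_i=1$ elsewhere. Call the sites with $-3\sigma\le s_i\le0$ at an ordinary interface *layer sites*, and call the other sites with $r>0$ *outer sites*.

Choose $\zeta_1^2+\zeta_2^2=1$ such that $\zeta_1=1$ on the outer sites and $\zeta_1=0$ on $\overline\Omega$. Let both functions vary only for $-2\sigma\le s\le-\sigma$, by $O(\varepsilon/\sigma)$ per bond. One has the identity

$$
\sum_{k=1,2}\langle\zeta_kX,M\zeta_kX\rangle=\langle X,MX\rangle+t\sum_{\langle ii'\rangle}\sum_{k=1,2}(\zeta_{k,i}-\zeta_{k,i'})^2X_iX_{i'}.
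$$

On the left, use $M\ge r$ for $k=1$ and $M\ge0$ for $k=2$. With $\sigma=\varepsilon^{2/3}$ this gives

$$
\sum_{\rm outer}m_iX_i^2\lesssim\langle X,MX\rangle+\sigma\sum_{\rm layer}X_i^2. \tag{23}
$$

At all sites other than the outer ones, $\Gamma_i\gtrsim m_i$ by Eqs. (21) and (22). Hence $M+\Gamma\gtrsim m\gtrsim\varepsilon$, and Eq. (19) gives $\mathcal L_+\gtrsim\varepsilon$. Using Eq. (20) for the upper bound and $\mathcal L_+\lesssim K$ for the lower bound, we also obtain

$$
\sum_i\phi_i^2\theta_i^2\lesssim\mathcal D(\theta)\lesssim\sum_i\Big(1+\frac{b_i^2}{m_i}\Big)\phi_i^2\theta_i^2. \tag{24}
$$

Let $j\ge2$, and let $\theta$ be $\mathcal D$-orthogonal to the first $j-1$ eigenvectors of $\mathcal E/\mathcal D$. The triangle inequality gives

$$
\langle v,\mathcal L_+^{-1}v\rangle^{1/2}\le(\mathcal E/\nu_j)^{1/2}+\big(C\varepsilon^{-1}\langle w,Kw\rangle\big)^{1/2}.
$$

The Cauchy-Schwarz inequality and the max-min principle now bound $\omega_j$ from below. The choice $w=0$ bounds it from above. Together,

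$$
\nu_j^{-1}\le\omega_j^{-2}\le\nu_j^{-1}+C/\varepsilon. \tag{25}
$$

We will find $\nu_j\lesssim\varepsilon^2$, so it suffices to prove Eqs. (13)–(15) for $\sqrt{\nu_j}$.

For the sound modes we must show that no weight accumulates at the interfaces or in the insulator. Cover each interface by finitely many boxes, in each of which one partial derivative of $s$ is bounded away from zero. Follow the lattice lines in that direction up to a fixed depth inside $\Omega$. Start from $s=-3\sigma$ if $p=1$, and from $s=0$, in both senses, if $p=2$. Each bond is used a bounded number of times.

Number the sites of such a segment $l=1,\dots,N$, where $N\asymp1/\varepsilon$. Then $\phi_l^2\asymp(\sigma+\varepsilon l)^p$. Apply the Cauchy-Schwarz inequality to $\theta_l-\theta_{l'}$ and average over $l'\ge N/2$. This gives

$$
\theta_l^2\lesssim\frac{R_l}{\varepsilon}\,\mathcal E_{\rm seg}+\varepsilon\sum_{\rm seg}\phi^2\theta^2,\qquad
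R_l=\begin{cases}1+|\ln(\sigma+\varepsilon l)|,&p=1,\\ (\sigma+\varepsilon l)^{-1},&p=2.\end{cases} \tag{26}
$$

Since $b=-r'+O(\phi^2)$, the weight on the right of Eq. (24) is $\lesssim(\sigma+\varepsilon l)^{2p-2}$ on the segment. For the outer sites use $1/m\lesssim m/\sigma^2$, and apply Eq. (23) to $X=\phi\theta$. Their total contribution is $\lesssim\varepsilon^{-4/3}\mathcal E+\sum_{\rm layer}\theta_i^2$.

Let $\Omega_\eta$ be the part of $\Omega$ at distance more than $\eta$ from its boundary, with $\sigma\le\eta\ll1$. Summing Eq. (26) with these weights over $l\lesssim\eta/\varepsilon$ yields

$$
\varepsilon^d\,\mathcal D\big(\theta\,1_{x\notin\Omega_\eta}\big)\lesssim\Big(\varepsilon^{2/3}+\eta\ln\frac1\eta\Big)\|\theta\|_*^2,\qquad
\|\theta\|_*^2=\varepsilon^{d-2}\mathcal E(\theta)+\varepsilon^d\sum_i\phi_i^2\theta_i^2. \tag{27}
$$

Consider any sequence $\theta^\varepsilon$ with $\|\theta^\varepsilon\|_*$ bounded. On each $\Omega_\eta$ the order parameter is bounded below. By the discrete Rellich theorem, a subsequence converges in $L^2_{\rm loc}(\Omega)$ to some $\theta$, and its difference quotients converge weakly. Along this subsequence

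$$
\liminf\varepsilon^{d-2}\mathcal E(\theta^\varepsilon)\ge t\int_\Omega\bar\phi^2|\nabla\theta|^2,\qquad
\varepsilon^d\mathcal D(\theta^\varepsilon)\to\frac12\int_\Omega\kappa\theta^2. \tag{28}
$$

The first statement is weak lower semicontinuity. For the second, $\mathcal D^{1/2}$ is a norm, so Eq. (27) allows us to restrict $\theta^\varepsilon$ to $\Omega_\eta$ and let $\eta\to0$ afterwards. The upper bound then follows from $(M+\Gamma)^{-1}\le\Gamma^{-1}$ and Eq. (7). For the lower bound, the last term of Eq. (20) is at least $2\langle b\phi\theta,F\rangle-\langle F,(M+\Gamma)F\rangle$ for any $F\in C_c^\infty(\Omega)$. Here $\varepsilon^d\langle F,MF\rangle\to0$, because $W_i\to0$ on $\Omega$. Optimizing over $F$ after taking the limit gives the claim.

The continuum version of Eq. (26), with the weights (8), shows that the form domain of (9) embeds compactly in $L^2(\kappa\,dx)$. Its spectrum is thus discrete, and $\lambda_j=0$ exactly for $j\le J$.

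Moreover, $C_c^\infty(\Omega)$ is dense in this form domain. Bounded functions are dense by truncation. A bounded function can be multiplied by a cutoff that rises logarithmically between the distances $\eta^2$ and $\eta$ from $\partial\Omega$. Since $\bar\phi^2\lesssim|s|$, the gradient of this cutoff costs only $O(1/|\ln\eta|)$.

Sampling $j$-dimensional subspaces of $C_c^\infty(\Omega)$ on the lattice now gives $\limsup\nu_j/\varepsilon^2\le\lambda_j$. Conversely, normalize the first $j$ lattice eigenvectors by $\varepsilon^d\mathcal D=\frac12$. By Eq. (24) they are bounded in $\|\cdot\|_*$. Apply Eq. (28) to their linear combinations, along a subsequence that realizes $\liminf\nu_j/\varepsilon^2$. The limits are orthonormal in $L^2(\kappa\,dx)$, and on their span the quotient (9) is at most $\liminf\nu_j/\varepsilon^2$. Hence $\nu_j/\varepsilon^2\to\lambda_j$, which proves Eq. (15).

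The tunneling modes depend on the decay of $\phi$ in the insulator. We show that

$$
\max_i|\varepsilon\ln\phi_i+\ell(x_i)|\to0. \tag{29}
$$

Since $h_i/\phi_i$ is bounded, so are the ratios of neighboring values of $\phi$. The functions $\ell^\varepsilon=-\varepsilon\ln\phi$ are therefore uniformly Lipschitz. By Eq. (21), every uniform limit of them vanishes on $\overline\Omega$. Equation (16) reads

$$
t\sum_\delta\Big[e^{-(\ell^\varepsilon_{i+\delta}-\ell^\varepsilon_i)/\varepsilon}-1\Big]=W_i=r_+(\mu_i)+o(1).
$$

Let $F$ be smooth. At a local maximum of $\ell^\varepsilon-F$ the left side is at least $2t\sum_k(\cosh\partial_kF-1)+o(1)$. At a local minimum the opposite inequality holds. This is the standard argument for monotone schemes [12], and it shows that every limit is a viscosity solution of $2t\sum_k(\cosh\partial_k\ell-1)=r$ on $\{r>0\}$.

For a convex, coercive eikonal equation that has a strict subsolution in the interior, the viscosity solution with zero boundary values is unique and equals the associated distance to the boundary [13]. Here the zero function is a strict subsolution, and the distance is the one defined by Eq. (12). This proves Eq. (29).

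The rest follows the path method of Ref. [14]. Every point of $\{\ell<\alpha\}$ is joined to $\overline\Omega$ within that set, so its number of components does not increase with $\alpha$.

First let $0<\alpha'<\alpha<S_j/2$. On each of $j$ components of $\{\ell<\alpha\}$, take a cutoff supported in that component and equal to one where $\ell\le\alpha'$. On the span of these cutoffs, Eqs. (24) and (29) give $\mathcal E/\mathcal D\le e^{-(2\alpha'-o(1))/\varepsilon}$.

Next let $\alpha>S_j/2$. The set $\{\ell<\alpha\}$ has at most $j-1$ components, and we impose $\theta=0$ at one site in each. Every site $i$ is joined to one of these sites by a lattice path of at most $L^d$ steps on which $\ell\le\max(\alpha,\ell(x_i))+o(1)$. Therefore

$$
\phi_i^2\theta_i^2\le\phi_i^2\sum_{\langle kk'\rangle\in\,{\rm path}}\frac{\mathcal E(\theta)}{t\phi_k\phi_{k'}}\le e^{(2\alpha+o(1))/\varepsilon}\,\mathcal E(\theta).
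$$

Equation (24) gives $\mathcal D\lesssim\varepsilon^{-1}\sum\phi_i^2\theta_i^2$, so $\nu_j\ge e^{-(2\alpha+o(1))/\varepsilon}$. Letting $\alpha$ and $\alpha'$ tend to $S_j/2$ proves Eq. (13).

It remains to treat the tip interface. Near a point $x^0\in\mathcal T$ put $G=|\nabla\mu(x^0)|$ and rescale:

$$
x-x^0=(t/c_1)^{1/4}(\varepsilon/G)^{1/2}\,y,\qquad\phi^2=\frac{\varepsilon G\sqrt{tc_1}}{c_2}\,\Psi_\varepsilon^2. \tag{30}
$$

The lattice spacing in $y$ tends to zero. By Eqs. (16) and (22), $\Psi_\varepsilon$ and its rescaled lattice Laplacian are locally bounded. The interior gradient estimate then gives locally uniform subsequential limits. With $y_1$ along the normal, each limit solves $\nabla^2\Psi=\Psi(\Psi^2-y_1^2)$ on $\mathbb R^d$ and satisfies $\Psi\asymp1+|y_1|$.

There is only one such solution. For two of them, the bounded ratio $q=\Psi_1/\Psi_2$ obeys $\nabla\cdot(\Psi_2^2\nabla q)=\Psi_2^4\,q(q^2-1)$. Testing with $(q-1)_+e^{-2c|y|}$ gives

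$$
2\int\Psi_2^4(q-1)_+^2e^{-2c|y|}\le c^2\int\Psi_2^2(q-1)_+^2e^{-2c|y|}.
$$

Since $\Psi_2$ is bounded below, a small $c$ forces $q\le1$. By symmetry $q=1$.

The limit is therefore invariant under translations along the interface, and it is the unique solution of Eq. (11). Because $\mathcal T$ is compact, the convergence is uniform in $x^0$.

We can now integrate $1/\phi^2$ across the layer. By Eq. (22), the region $|s|>A\sigma$ contributes only a fraction $O(1/A)$. For each lattice direction $e_k$ we thus have, weakly in a neighborhood of $\mathcal T$,

$$
\varepsilon^d\sum_i\frac{\varepsilon^{1/2}}{t\phi_i\phi_{i+e_k}}\,\delta_{x_i}\to\frac{dS}{\gamma}\bigg|_{\mathcal T}. \tag{31}
$$

For the upper bound on $\nu_j$ with $j\le J$, take any $\theta$ that is constant on each shell. Interpolate it across $\mathcal T$ with a profile whose normal derivative is proportional to $\Psi^{-2}$ for $|y_1|<A$ and vanishes elsewhere. Continue it as a constant across the ordinary interfaces, and cut it off at a fixed depth in the insulator. By Eq. (29) this cutoff has exponentially small cost. Tangential gradients in the layer are $O(1)$ and are negligible. Equation (30) then gives

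$$
\varepsilon^{d-5/2}\mathcal E\to\big(1+O(1/A)\big)\int_{\mathcal T}\gamma[\theta]^2dS.
$$

Together with Eq. (28), this shows that $\limsup\nu_j/\varepsilon^{5/2}\le\Lambda_j$.

For the lower bound, let $\varepsilon^d\mathcal D(\theta^\varepsilon)$ and $\varepsilon^{d-5/2}\mathcal E(\theta^\varepsilon)$ be bounded. By Eq. (28), any subsequential limit $\theta$ is constant on each shell. Equation (26) with $R_l\le\varepsilon^{-1/2}$ gives $\varepsilon^d\sum_{|s_i|<\eta}(\theta_i^\varepsilon)^2\lesssim\eta$. The convergence therefore holds in $L^2$ on a full neighborhood of $\mathcal T$.

Let $Y$ be a smooth vector field supported in that neighborhood. Completing the square on each bond gives

$$
\varepsilon^{d-5/2}\mathcal E(\theta^\varepsilon)\ge\varepsilon^d\sum_{i,k}\Big[2Y_k(x_i)\frac{\theta^\varepsilon_{i+e_k}-\theta^\varepsilon_i}{\varepsilon}-\frac{\varepsilon^{1/2}Y_k(x_i)^2}{t\phi_i\phi_{i+e_k}}\Big].
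$$

Sum by parts in the first term and use Eq. (31) in the second. The right side tends to $\int_{\mathcal T}(2[\theta]Y_\perp-|Y|^2/\gamma)\,dS$, where $Y_\perp$ is the normal component. Its supremum over $Y$ is $\int_{\mathcal T}\gamma[\theta]^2dS$. The min-max argument used for the sound modes now gives $\nu_j/\varepsilon^{5/2}\to\Lambda_j$.

The numerator in Eq. (10) vanishes exactly when $\theta$ is constant on each component of $\overline\Omega$. Hence $\Lambda_j>0$ for $j>J_0$. This proves Eq. (14) and completes the proof of the main result.

The soft modes become explicit in an isotropic trap with $d\ge2$ and the cloud inside the box. We have $\sum_k(\cosh q_k-1)\le\cosh|q|-1$, with equality along a lattice axis. The shortest crossing of a plateau thus follows an axis. The $S_j$ are the radial integrals $\int\operatorname{arccosh}(1+r/2t)\,d|x|$ across the plateaus that separate two shells, listed in decreasing order. If two shells meet at a spherical tip interface of area $|\mathcal T|$, their relative phase oscillates with

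$$
\omega^2\simeq2\gamma|\mathcal T|\,(C_1^{-1}+C_2^{-1})\,\varepsilon^{5/2},
$$

where $C_1$ and $C_2$ are the integrals of $\kappa$ over the two shells.

The earlier wave equations are limiting cases of Eq. (9). With the coherent-state values $\bar\phi^2=\bar n$ and $\kappa=1/U$, it is Stringari's equation [6]. With the two-state values for $t\ll U$, it is the equation of Ref. [7]. The radial frequencies of a thin shell are then $\varepsilon|\nabla V|\sqrt{l(l+1)/z}$, with $l=1,2,\dots$.

The dipole motion can be bounded at any coupling. In a harmonic trap with $d\ge2$, the trial function $\theta=x_1$ is orthogonal to all shell constants. Since $\partial_1\bar n=-V_0x_1\kappa$, integration by parts gives $\int\kappa x_1^2=V_0^{-1}\int\bar n$. The lowest sound mode that is odd in $x_1$ therefore obeys the sum-rule bound

$$
\lambda\le2tV_0\,\frac{\int\bar\phi^2}{\int\bar n}. \tag{32}
$$

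To leading order its frequency is at most the Kohn value $\varepsilon\sqrt{2tV_0}$ times the square root of the condensate fraction.

We finally consider a time-dependent trap. At $\tau=0$ change $\mu(x)$ by a Lipschitz function $\theta^0(x)$, and work to first order in this change. The choice $\theta^0\propto|x|^2$ excites the breathing motion. Let $v_j$ be the modes of Eq. (17), orthonormal with respect to $\mathcal L_+^{-1}$. Adding the source $\theta^0g$ to $\dot v$ and using $\delta n_i=2\langle g_i,u_i\rangle$, we find

$$
\sum_i\theta^0(x_i)\,\delta n_i(\tau)=2\sum_j(1-\cos\omega_j\tau)\,\langle v_j,\mathcal L_+^{-1}\theta^0g\rangle^2.
$$

For fixed $j$, the $w$ part of $v_j$ has $\langle w,\mathcal L_+^{-1}w\rangle\lesssim\omega_j^2/\varepsilon\to0$. By Eq. (28), the rescaled phase parts converge along subsequences to functions $\theta_j$ that are orthonormal in $L^2(\kappa\,dx)$. The quotient (9) of $\theta_j$ is at most $\lambda_j$, so by induction the $\theta_j$ form a complete set of eigenfunctions.

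The total weight in the sum above is $2\mathcal D(\theta^0)$, and $2\varepsilon^d\mathcal D(\theta^0)\to\int\kappa(\theta^0)^2$. No weight therefore escapes to high modes. Uniformly for bounded $\tau$,

$$
\varepsilon^d\sum_i\theta^0(x_i)\,\delta n_i(\tau/\varepsilon)\to\sum_j\big(1-\cos\sqrt{\lambda_j}\,\tau\big)\Big(\int_\Omega\kappa\,\theta_j\theta^0\Big)^2. \tag{33}
$$

The function $|x|^2$ is not constant on any shell, so every shell contributes its own frequencies to the breathing signal. When these differ, beats arise already in linear response.

To summarize, the lowest Gutzwiller excitations of a wide trap are tunneling modes, weak-link modes at a lobe tip, and sound modes of single shells. Equations (13)–(15) count them and give their asymptotics in any dimension and at any coupling. The proof does not cover a trap center lying exactly on a phase boundary, and it gives the exponents of the tunneling frequencies but not their prefactors. Quantum fluctuations beyond the Gutzwiller approximation are also outside its scope.

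---

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989); D. Jaksch *et al.*, Phys. Rev. Lett. **81**, 3108 (1998).

[2] S. Fölling *et al.*, Phys. Rev. Lett. **97**, 060403 (2006); G. K. Campbell *et al.*, Science **313**, 649 (2006).

[3] D. L. Kovrizhin, G. V. Pai, and S. Sinha, arXiv:0707.2937. For the tip velocity at large filling see E. Altman and A. Auerbach, Phys. Rev. Lett. **89**, 250404 (2002).

[4] K. V. Krutitsky and P. Navez, arXiv:1004.2121.

[5] M. Snoek, arXiv:1106.0575.

[6] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[7] R. A. Barankov, C. Lannert, and S. Vishveshwara, arXiv:cond-mat/0611126; see also K. Mitra, C. J. Williams, and C. A. R. Sá de Melo, arXiv:0711.0029.

[8] S. Vishveshwara and C. Lannert, arXiv:0804.3609.

[9] C. Gallo and D. Pelinovsky, arXiv:0806.3516. For the $\varepsilon^{2/3}$ boundary layer of the Gross-Pitaevskii ground state see their arXiv:0911.3913.

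[10] S. Farhat, D. Périce, and S. Petrat, arXiv:2501.05304 and arXiv:2603.29562.

[11] S. Farhat, M. Lemm, D. Périce, and S. Petrat, arXiv:2612.31448.

[12] G. Barles and P. E. Souganidis, Asymptotic Anal. **4**, 271 (1991).

[13] H. Ishii, Proc. Amer. Math. Soc. **100**, 247 (1987); P.-L. Lions, *Generalized Solutions of Hamilton-Jacobi Equations* (Pitman, 1982).

[14] R. Holley, S. Kusuoka, and D. Stroock, J. Funct. Anal. **83**, 333 (1989).
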